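# Persuasion by Witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer wants a receiver to act, and the receiver acts when her posterior on a binary state reaches a cutoff $\theta$. The evidence is held by $n$ witnesses with conditionally independent observations, each of whom can garble only its own observation. Let $V_{\rm prod}$ be the best probability of action under this restriction, and $V_{\rm joint}$ the best probability when all observations can be garbled together. We prove
$$V_{\rm prod}\ge c\,V_{\rm joint}^2$$
with an absolute constant $c>0$, for every number of witnesses, every observation structure and every prior. The exponent $2$ is optimal. More precisely, let $t$ be the likelihood ratio needed to convince the receiver, and let $\beta$ be the best probability of doing so in the favorable state under joint garbling. Then
$$\frac{V_{\rm prod}}{V_{\rm joint}}\ge c\,\min\Big\{\beta,\ \theta+\frac1{3+\ln t}\Big\}.$$
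This bound is tight up to constants and a factor $(\ln\ln t)^{3/2}$ in its last term. With three states there is no positive guarantee in terms of $V_{\rm joint}$, even for identically distributed witnesses.

## 1 Introduction

In the leading example of Emir Kamenica and Matthew Gentzkow [KG], a prosecutor commits to an investigation and a judge convicts when guilt is likely enough. The prosecutor gains by mixing weak cases with strong ones until the evidence for conviction is exactly sufficient. To do this he must see the whole case.

Evidence is often scattered. Several laboratories may test the same drug, or several auditors may inspect the same firm. The designer can tell each of them in advance how to summarize its findings, but none sees what the others found. A witness with strong findings does not know how much of that strength can be spared.

Itai Arieli, Ronen Gradwohl, and Yishu Zeng [AGZ] study this problem when the combined observations reveal the state, or nearly do. For a binary state and sufficiently many senders they obtain an approximation factor that depends on the prior. Those assumptions leave the general case open:

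> *How much of the value of persuasion survives decentralization, for an arbitrary number of witnesses with arbitrary conditionally independent observations?*

We answer this question by developing the sparse pooling method that Shuyuan Jia, Kangning Wang, and Renzhe Xu [JWX] introduced for a different model, in which the receiver's payoff is a sum of independent coordinates.

### 1.1 Model and baseline bounds

The state $\omega\in\{0,1\}$ equals $1$ with probability $\mu\in(0,1)$. Witness $i\in[n]$ observes $Z_i$, which takes values in a standard Borel space. The $Z_i$ are independent given $\omega$. The receiver acts when her posterior on $\omega=1$ is at least $\theta$.

Silence is optimal if $\theta\le\mu$, and revealing everything is optimal if $\theta=1$. We therefore assume $\mu<\theta<1$ and put
$$t:=\frac{\theta(1-\mu)}{\mu(1-\theta)}>1,\qquad T:=\ln t .$$

**Definition 1.1 (Experiments).** A *joint experiment* sends a randomized message that depends on $(Z_1,\dots,Z_n)$. In a *product experiment*, each witness $i$ sends a message that depends only on $Z_i$ and on its own independent randomness.

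Unless stated otherwise, $\mathbb P$ and $\mathbb E$ refer to **state $1$**. The *score* of an observation or message is its log-likelihood ratio of state $1$ to state $0$. Let $S_i$ be the score of $Z_i$. Thus $W_i:=e^{-S_i}$ is the density of the absolutely continuous part of the state-$0$ law with respect to the state-$1$ law. The singular part is carried by *exonerating* observations, which never occur in state $1$. Write $S_I:=\sum_{i\in I}S_i$ and $S:=S_{[n]}$.

We use two standard properties of scores. First, every score $R$ satisfies
$$\mathbb E[e^{-R}]\le1,\qquad\text{and hence}\qquad \mathbb P(R\le -x)\le e^{-x}.\tag{1.1}$$
Second, if a message $M$ with score $R'$ is generated from an observation with score $R$, then
$$e^{-R'}\ge\mathbb E[e^{-R}\mid M],\tag{1.2}$$
with equality when exonerating observations are reported separately.

Let $S_\Pi$ be the score of the messages sent by an experiment $\Pi$. For a product experiment it is the sum of the individual message scores. The receiver acts exactly when $S_\Pi\ge T$, which happens in states $1$ and $0$ with probabilities
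$$\beta_\Pi:=\mathbb P(S_\Pi\ge T),\qquad \alpha_\Pi:=\mathbb E\big[e^{-S_\Pi}\mathbf 1_{\{S_\Pi\ge T\}}\big]\le\beta_\Pi/t .$$
We call $\beta_\Pi$ the *power* of $\Pi$ and $V_\Pi:=\mu\beta_\Pi+(1-\mu)\alpha_\Pi$ its *value*. Let $V_{\rm prod}$ and $V_{\rm joint}$ be the suprema of $V_\Pi$ over product and joint experiments. The *joint power* $\beta$ is the supremum of $\beta_\Pi$ over joint experiments.

**Lemma 1.2 (Joint value).** Every experiment satisfies $V_\Pi\le\mu\beta_\Pi/\theta$, and $V_{\rm joint}=\mu\beta/\theta$.

*Proof.* The inequality follows from $\alpha_\Pi\le\beta_\Pi/t$ and $\mu+(1-\mu)/t=\mu/\theta$. Conversely, given $\Pi$, recommend action whenever $\Pi$ induces it, and with probability $r$ otherwise. For some $r\in[0,1]$ we have $\beta_\Pi+r(1-\beta_\Pi)=t(\alpha_\Pi+r(1-\alpha_\Pi))$. This experiment has value at least $\mu\beta_\Pi/\theta$. ∎

**Example 1.3 (Too much evidence).** Let each witness observe the state correctly with probability $2/3$. As $n\to\infty$, the joint value tends to $\mu/\theta$. Under full revelation the receiver learns the state, and the value tends to $\mu$. Full revelation has power close to $1$, yet it earns only a $\theta$ fraction of the joint value.

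### 1.2 Our results

For $\beta_0\in(0,1)$, let $\rho(\mu,\theta,\beta_0)$ be the infimum of $V_{\rm prod}/V_{\rm joint}$ over all finite families of witnesses with joint power at least $\beta_0$.

**Main theorem (The cost of decentralized evidence).**

1. For every instance, $V_{\rm prod}\ge V_{\rm joint}^2/36000$. The exponent $2$ cannot be lowered, even for two witnesses.
2. There is an absolute constant $C_0$ such that, for all $\mu<\theta$ and $\beta_0\in(0,1/2]$,
$$\frac1{12000}\min\Big\{\beta_0,\ \theta+\frac1{T+3}\Big\}\le\rho(\mu,\theta,\beta_0)\le\min\Big\{\beta_0,\ \theta+\frac{C_0\ln^{3/2}(T+3)}{T+3}\Big\}.$$

The guarantees are Theorem 2.1, which also extends the quadratic bound to every nondecreasing response of the receiver. We have not optimized the constants. Section 3 gives the matching negative results.

- **Theorem 3.1:** two witnesses can force the ratio down to $\beta_0$.
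- **Theorem 3.2:** the ratio can be as small as $\theta+(\ln t)^{-1+o(1)}$ even when the joint power is close to $1$.
- **Proposition 3.3:** with three states and identically distributed witnesses, $V_{\rm joint}$ can be close to $1$ while $V_{\rm prod}$ is close to $0$.

### 1.3 Technical overview

Scores add across witnesses, but the additive theorem of [JWX] does not apply to them. Pooling averages likelihood ratios, not their logarithms. Moreover, overshooting the cutoff is harmless in the additive model, whereas here an overshoot of $x$ divides the state-$0$ probability of a message by $e^x$. We must therefore place probability mass in a *window* of constant width just above $T$.

**Moving a window.** Each witness can raise its likelihood ratio to a power $\gamma\le1$ and renormalize. This acts on the total score as a deterministic affine contraction. Consequently, any unit window above $T$ can be moved onto $[T,T+1]$ with no loss of mass.

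**Filling a window.** If full revelation has power comparable to $\beta$, a stopping argument finds a window of mass $\Omega(\beta/(T+3))$. Otherwise the score has mass $\Omega(\beta)$ in a narrow interval just below $T$.

In the second case we follow the plan of [JWX]. Each witness receives a target, and its pooling capacity is the mass it can pool at that target. Large total capacity allows one witness to pool while the others reveal. Small total capacity forces the surplus to come from the capped scores.

Their targets are quantiles, which give no control of the overshoot. We use the highest narrow interval that carries substantial mass. The new step is a rigidity argument: either two such intervals already combine into a window above $T$, or their locations are nearly additive over sets of witnesses.

### 1.4 Related work

**Decentralized persuasion.** The closest result in our model is that of [AGZ], which we know through the account in [JWX, Section 1.4]. They also show that randomness shared by the senders and hidden from the receiver recovers the full value in their regime. Our guarantee needs neither many witnesses nor nearly complete information, and it is uniform over observation structures. We do not claim to improve their constant within their asymptotic regime.

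**Independent coordinates.** The paper [JWX] proves $V_{\rm prod}\ge V_{\rm joint}^2/36$ for additive payoffs. From it we take targets, pooling capacity, sparse pooling, the core–tail decomposition with a stopping time, and the reduction from monotone responses to cutoffs. Theorem 3.1 adapts its two-source example. The core–tail method goes back to multi-item pricing [LY, BILW]. Earlier, Shaddin Dughmi and Haifeng Xu [DX] analyzed independent signaling about identically distributed actions.

**Comparison of experiments.** Our window reduction combines Blackwell's theorem [Bla] with the classical fact that a renormalized power transformation decreases a random variable in convex order [Fel]. The proof of Lemma 2.4 follows the stopping argument of Hoffmann-Jørgensen [HJ]. Decentralized detection [Tsi] imposes the same local restriction, but its designer wants the receiver's decision to be accurate.

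## 2 The guarantee for a binary state

For a nondecreasing $g\colon[0,1]\to[0,1]$, let $V_{\rm prod}(g)$ and $V_{\rm joint}(g)$ denote the two values when a receiver with posterior $y$ acts with probability $g(y)$.

**Theorem 2.1 (Guarantee for arbitrary witnesses).** Every instance satisfies
$$V_{\rm prod}\ge\frac{V_{\rm joint}}{12000}\min\Big\{\beta,\ \theta+\frac1{T+3}\Big\}\ge\frac{V_{\rm joint}^2}{36000}.$$
Moreover, $V_{\rm prod}(g)\ge V_{\rm joint}(g)^2/144000$ for every nondecreasing $g$.

We begin by reducing the problem to the *window value*
$$Q:=\sup\big\{\mathbb P(x\le S_\Pi\le x+1):\ \Pi\text{ a product experiment},\ T\le x<\infty\big\}.$$
The reduction uses the following form of Blackwell's theorem for two states [Bla].

**Theorem 2.2 (Blackwell).** Let an observation have score $-\ln W$. Suppose that $Y\ge0$, $\mathbb E[Y]\le1$, and $\mathbb E(z-Y)_+\le\mathbb E(z-W)_+$ for all $z\ge0$. Then the observation can be garbled into a message whose score, in state $1$, has the law of $-\ln Y$.

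**Lemma 2.3 (Window reduction).** $V_{\rm prod}\ge\mu Q/(e\theta)$.

*Proof.* Take a product experiment and $x\ge T$ with $m:=\mathbb P(x\le S_\Pi\le x+1)>0$. Garblings compose, so we may treat its messages as the observations. Then $S_\Pi=S$, and $m>0$ implies $\mathbb E W_i>0$ for every $i$. For $\gamma\in(0,1)$ define
$$Y_i':=\frac{\mathbb E W_i}{\mathbb E W_i^\gamma}\,W_i^\gamma,\qquad Y_i:=\frac{(\mathbb E W_i)^\gamma}{\mathbb E W_i^\gamma}\,W_i^\gamma .$$

The map sending $W_i$ to $Y_i'$ has a positive fixed point $y_0$, and $Y_i'$ lies between $W_i$ and $y_0$. For $\psi(y)=(z-y)_+$ with right derivative $\psi'$, convexity gives
$$\psi(W_i)-\psi(Y_i')\ge\psi'(Y_i')(W_i-Y_i')\ge\psi'(y_0)(W_i-Y_i').$$
The right side has mean zero. Also $Y_i\ge Y_i'$ and $\mathbb E Y_i=(\mathbb E W_i)^\gamma\le1$. Theorem 2.2 therefore lets witness $i$ generate the score $-\ln Y_i$.

The resulting total score has the law of $\gamma S-\Lambda(\gamma)$, where
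$$\Lambda(\gamma):=\sum_i\big(\gamma\ln\mathbb E W_i-\ln\mathbb E W_i^\gamma\big).$$
The case $\gamma=1$ is the original experiment. The function $\Lambda$ is continuous on $(0,1]$, vanishes at $1$, and is nonnegative by Jensen's inequality. Hence $\gamma x-\Lambda(\gamma)=T$ for some $\gamma\in[T/x,1]$.

For this $\gamma$, the new score lies in $[T,T+1]$ with probability at least $m$. The power is then at least $m$, and the state-$0$ probability of action is at least $m/(et)$. So the value is at least $\mu m/(e\theta)$. ∎

### 2.1 Two ways to fill a window

Write $p:=\mathbb P(S\ge T)$ for the power of full revelation.

**Lemma 2.4 (Revelation lemma).** $Q\ge\dfrac{p}{60(T+3)}$.

**Lemma 2.5 (Window capacity lemma).** If some joint experiment has power $q$ and $p<q/64$, then $Q\ge q^2/4200$.

The proofs are in Sections 2.2 and 2.3. We first deduce the theorem.

*Proof of Theorem 2.1.* Fix a joint experiment with power $q>0$, and put $v:=\mu q/\theta$. If $p<q/64$, Lemmas 2.3 and 2.5 give $V_{\rm prod}\ge vq/(4200e)$.

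If $p\ge q/64$, full revelation gives $V_{\rm prod}\ge\mu p\ge v\theta/64$. In the same case, Lemmas 2.3 and 2.4 give $V_{\rm prod}\ge v/(3840e(T+3))$. Together these yield
$$(64+3840e)\,V_{\rm prod}\ge v\Big(\theta+\frac1{T+3}\Big).$$
Both $4200e$ and $64+3840e$ are below $12000$. Letting $q$ approach $\beta$ and using Lemma 1.2 proves the first inequality.

For the second, note that $V_{\rm joint}\le\beta$ and
$$V_{\rm joint}\le\mu+\frac{1-\mu}{t}\le3\Big(\theta+\frac1{T+3}\Big).$$

For general $g$ we repeat the reduction of [JWX, Lemma 2.2]. Put $c:=1/36000$. The quadratic bound holds at every cutoff, including the trivial ones. Let $y$ be the random posterior under a joint experiment, and let $\Pr$ denote unconditional probability. Each cutoff $\theta'$ with $g(\theta')>u$ gives $V_{\rm prod}(g)\ge cu\Pr(y\ge\theta')^2$. Hence $\Pr(g(y)>u)\le\sqrt{V_{\rm prod}(g)/(cu)}$. Integrating over $u\in(0,1)$ gives $V_{\rm joint}(g)\le2\sqrt{V_{\rm prod}(g)/c}$. ∎

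### 2.2 Proof of the revelation lemma

Assume $p>0$. Put $\kappa:=T+2$ and $p_i:=\mathbb P(S_i>\kappa)$.

*Case 1: $\sum_ip_i\ge p/20$.* Choose $s_i\in[0,p_i]$ with $s:=\sum_is_i=p/20$.

Consider the pairs of probabilities, in states $1$ and $0$, with which witness $i$ can send a given message. They form a convex set. It contains $(0,0)$, $(1,1)$, and a point $(p_i,p_i')$ with $p_i'\le e^{-\kappa}p_i$. It therefore contains $(s_i,e^{-\kappa}s_i)$.

Let witness $i$ say "high" with these probabilities and "low" otherwise. The message "high" has score $\kappa$, and "low" has a score in $[\ln(1-s_i),0]$. If exactly one witness says "high", the total score lies in $[\kappa-1,\kappa]$, because $\prod_i(1-s_i)\ge1-s$. Thus $Q\ge s(1-s)\ge p/22$, which suffices.

*Case 2: $\sum_ip_i<p/20$.* Let $m_k:=\mathbb P(S_{[k]}\ge T)$, so $m_0=0$. Take the smallest $k$ with $m_k\ge1/8$, or $k=n$ if there is none. Then $m_k\ge p/8$ and $m_{k-1}<1/8$. Let the first $k$ witnesses reveal and the others stay silent.

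By (1.1), $\mathbb P(S_I>-2)\ge6/7$ for every $I$. Let $\sigma$ be the first index $j$ with $S_{[j]}\ge\kappa$. Independence gives
$$\mathbb P(\sigma\le k)\le\tfrac76\,m_k,\qquad \mathbb P\big(S_{[k-1]\setminus[j]}\ge\kappa\big)\le\tfrac76\,m_{k-1}\le\tfrac7{48}\quad(j\le k-1).$$

Suppose that $S_{[k]}>4\kappa$ and that no individual score exceeds $\kappa$. Then $\sigma\le k-1$ and $S_{[\sigma]}<2\kappa$, so $S_{[k-1]\setminus[\sigma]}>\kappa$. Conditioning on $\sigma$ shows that this event has probability at most $\frac76\cdot\frac7{48}m_k\le m_k/5$. Consequently,
$$\mathbb P(T\le S_{[k]}\le4\kappa)\ge\tfrac45m_k-\tfrac p{20}\ge\tfrac p{20}.$$
The interval $[T,4\kappa]$ is covered by at most $3T+9$ unit windows starting at or above $T$. One of them has mass at least $p/(60(T+3))$. ∎

### 2.3 Proof of the window capacity lemma

Let $f(x):=(1-e^{-x})_+$, with $f(\infty)=1$. This function is nondecreasing and $1$-Lipschitz, and $f(x+y)\le f(x)+f(y)$ for $y\ge0$. Define the *surplus* $U:=\mathbb E f(S-T)$, so that $U\le p$.

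*Step 1: Mass just below the cutoff.* Let $A$ be the event on which the joint experiment induces action. Then $\mathbb P(A)=q$, and $\mathbb E[\mathbf 1_Ae^{-S}]\le q/t$ by (1.2). Rearranging gives
$$\mathbb E\big[\mathbf 1_A(e^{T-S}-1)_+\big]\le U.$$
If $U=0$, then $S\ge T$ almost surely on $A$, contradicting $p<q$. So $U>0$, and
$$w:=4U/q\in(0,1/16).$$
Markov's inequality gives $\mathbb P(A\cap\{S<T-w\})\le U/w=q/4$. Hence the event $H:=\{T-w\le S<T\}$ satisfies
$$\mathbb P(H)\ge q-q/4-p\ge q/2.$$

*Step 2: Heavy points and rigidity.* For $I\subseteq[n]$, call $x\in\mathbb R$ *$I$-heavy* if $\mathbb P(|S_I-x|\le w)\ge q/16$. We claim that
$$\mathbb P\big(H\cap\{S_I\text{ is not }I\text{-heavy}\}\big)\le q/16.\tag{2.1}$$
Indeed, once $S_{I^c}$ is fixed, $H$ confines $S_I$ to an interval of length $w$. If this interval contains a point that is not $I$-heavy, its probability is below $q/16$.

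By (2.1), heavy points exist. They form a closed and bounded set, so there is a largest one, which we call $c_I$. In particular $c_\varnothing=w$. By independence,
$$\mathbb P(|S-c_I-c_{I^c}|\le2w)\ge q^2/256 .$$
If $c_I+c_{I^c}\ge T+2w$ for some $I$, then $Q\ge q^2/256$ and we are done. Assume from now on that this never happens.

Call an outcome in $H$ *regular for $I$* if $S_I\le c_I$ and $S_{I^c}\le c_{I^c}$. By (2.1), the remaining outcomes in $H$ have probability at most $q/8$. Regular outcomes therefore exist, which gives
$$T-w\le c_I+c_{I^c}<T+2w.\tag{2.2}$$
On a regular outcome we also have $S_I\ge T-w-c_{I^c}>c_I-3w$.

Since $3q/8<q/2$, some outcome is regular for all three of $[k-1]$, $\{k\}$ and $[k]$. Evaluating $S_{[k]}=S_{[k-1]}+S_k$ at this outcome yields
$$c_{[k-1]}+c_{\{k\}}\le c_{[k]}+6w.\tag{2.3}$$

*Step 3: Targets, capacity and sparse pooling.* Write $-i$ for $[n]\setminus\{i\}$. Define the *target*
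$$h_i:=T+w-c_{-i},\qquad\text{so that}\qquad h_i\le c_{\{i\}}+2w\ \text{ by (2.2).}\tag{2.4}$$
The *top-$s$ pool* of witness $i$ selects the highest scores up to state-$1$ probability $s$, randomizing at the boundary. It never selects exonerating observations. The mean of $W_i$ on this pool is continuous and nondecreasing in $s$.

Let the *capacity* $b_i$ be the largest $s\in(0,1]$ for which this mean is at most $e^{-h_i}$, and let $b_i=0$ if there is no such $s$. Put $B:=\sum_ib_i$.

Suppose that some $b_i=1$. Let that witness send its top-$1$ pool while the others reveal. The pool has a constant score of at least $h_i$, which is finite because $\mathbb P(H)>0$. The event $|S_{-i}-c_{-i}|\le w$ then shows that $Q\ge q/16$.

We may thus assume that every $b_i<1$. Each nonempty top-$b_i$ pool then has score exactly $h_i$ and contains $\{S_i>h_i\}$. If $b_i=0$, then $S_i\le h_i$ almost surely. In both cases $\mathbb P(S_i>h_i)\le b_i$.

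Now suppose $B\ge q/240$. When its observation is selected into its top-$b_i$ pool, witness $i$ sends a pool message with probability $q/(240B)$. In all other cases it reveals. The pool message has score $h_i$ and probability $s_i:=qb_i/(240B)$, and revealed observations keep their scores.

If only witness $i$ pools and $|S_{-i}-c_{-i}|\le w$, the total score lies in $[T,T+2w]$. These events are disjoint for different $i$. Independence and a union bound over the other witnesses give
$$Q\ge\sum_is_i\Big(\frac q{16}-\frac q{240}\Big)=\frac{14q^2}{240^2}\ge\frac{q^2}{4200}.$$
It remains to treat the case $B<q/240$.

*Step 4: The tail term.* Put $C_k:=\sum_{i\le k}\min\{S_i,h_i\}$. Since $S=C_n+\sum_i(S_i-h_i)_+$,
$$U\le\underbrace{\sum_i\mathbb E f(S_i-h_i)}_{\text{tail}}+\underbrace{\mathbb E f(C_n-T)}_{\text{core}}.\tag{2.5}$$

On $H\cap\{S_{-i}\le c_{-i}\}$ we have $S_i\ge h_i-2w$. By (2.1), this event has probability at least $7q/16>b_i$. So the top-$b_i$ pool lies within $\{S_i\ge h_i-2w\}$.

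The mean of $1-e^{h_i-S_i}$ on the pool is zero, and the pool contains every outcome where this quantity is positive. Equating its positive and negative parts gives
$$\mathbb E f(S_i-h_i)\le b_i(e^{2w}-1)\le3wb_i .$$
The tail term is therefore at most $3wB\le U/20$.

*Step 5: The core term.* Let $\tau$ be the first $k\in[n]$ with $C_k\ge c_{[k]}+2w$, and let $\tau=\infty$ if there is none. Note that $C_0=0<c_\varnothing+2w$. On $\{\tau=k\}$, inequalities (2.3) and (2.4) bound the overshoot:
$$c_{[k]}+2w\le C_k\le c_{[k-1]}+2w+h_k\le c_{[k]}+10w.\tag{2.6}$$

Define $\phi_k(x):=\mathbb E f(x+S_{[k]^c}-T)$, which is nondecreasing and $1$-Lipschitz. Because $c_{[k]}$ is $[k]$-heavy,
$$U=\mathbb E\,\phi_k(S_{[k]})\ge\frac q{16}\,\phi_k(c_{[k]}-w).$$
We have $C_n\le C_k+S_{[k]^c}$, and $\{\tau=k\}$ is determined by the first $k$ scores. So on this event the conditional mean of $f(C_n-T)$ is at most
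$$\phi_k(c_{[k]}+10w)\le16U/q+11w=60U/q.$$

On $\{\tau=\infty\}$, inequality (2.2) with $I=[n]$ gives $C_n<c_{[n]}+2w<T+3w$. Since $C_n\le S$, this event contributes at most $3wp\le3U/16$ to the core term. Substituting into (2.5),
$$U\le\frac U{20}+\frac{3U}{16}+\frac{60U}q\,\mathbb P(\tau<\infty).$$
Dividing by $U>0$ gives $\mathbb P(\tau<\infty)\ge q/80$.

*Step 6: Landing in the window.* Let $E_k$ be the event that $\tau=k$ and $S_i\le h_i$ for all $i\le k$. These events are disjoint, and
$$\sum_k\mathbb P(E_k)\ge q/80-B\ge q/120.$$
On $E_k$ we have $S_{[k]}=C_k$. Independently of $E_k$, the sum $S_{[k]^c}$ lies within $w$ of $c_{[k]^c}$ with probability at least $q/16$. When both events occur, (2.2) and (2.6) give $S\in[T,T+13w]\subseteq[T,T+1]$. Full revelation therefore shows that $Q\ge q^2/1920$. ∎

## 3 Tightness and limitations

### 3.1 Tightness of the quadratic bound

In the first construction, one witness often has almost enough evidence and the other occasionally has conclusive evidence. A joint experiment spends the conclusive evidence exactly where it is needed. A product experiment must spend it blindly.

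**Theorem 3.1 (Two witnesses).** For all $\mu<\theta$, $\beta_0\in(0,1)$ and $\varepsilon>0$, there are two witnesses with joint power at least $\beta_0$ for which every product experiment has power at most $\beta_0^2+\varepsilon$.

By Lemma 1.2, this gives $\rho(\mu,\theta,\beta_0)\le\beta_0$. Letting $\beta_0\to0$ with $\mu$ and $\theta$ fixed shows that the exponent $2$ is optimal.

*Proof.* Take a small $\delta>0$ and put $\eta:=\delta(1-\beta_0)/\beta_0$, with $1+\eta<t$. Both witnesses observe "yes" or "no". Witness 1 observes "yes" with probability $\delta$ in state $1$ and never in state $0$. Witness 2 observes "yes" with probability $\beta_0$ in state $1$ and $\beta_0(1+\eta)/t$ in state $0$.

*Joint power.* At least one witness observes "yes" with probability $\beta_0(1+\eta)$ in state $1$ and $\beta_0(1+\eta)/t$ in state $0$. Pooling this event induces action.

*Product experiments.* There are no exonerating observations, so the message scores are $-\ln Y_i$, where $Y_i$ is a conditional mean of $W_i$. Put
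$$D:=1-(1-\delta)Y_1,\qquad y:=\frac{tY_2}{1-\delta}.$$
These are independent, with $D\ge0$, $\mathbb E D=\delta$ and $y\ge(1+\eta)/(1-\delta)$. The receiver acts exactly when $D\ge1-1/y$.

Given $y$, Markov's inequality bounds the probability of action by $\delta/(1-1/y)$. This is always at most $\beta_0(1+\eta)$. It is at most $\delta+\sqrt\delta$ when $y>1+\sqrt\delta$.

Let $v>1$ be the value of $W_2$ on "no". For small $\delta$, Markov's inequality applied to $v-Y_2\ge0$ gives
$$\mathbb P(y\le1+\sqrt\delta)\le\beta_0\,\frac{v-(1+\eta)/t}{v-(1+\sqrt\delta)/t}.$$
The right side tends to $\beta_0$ as $\delta\to0$. The power is thus at most $\beta_0^2+o(1)$, uniformly over product experiments. ∎

### 3.2 Tightness of the logarithmic term

The second construction spreads the evidence over many scales. Reaching the cutoff requires keeping much of the evidence at every scale. The total score is then too dispersed to put much mass in any window.

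**Theorem 3.2 (Evidence at many scales).** Whenever $T$ exceeds an absolute constant, there are witnesses with joint power at least $1-1/T$ for which
$$\frac{V_{\rm prod}}{V_{\rm joint}}\le\theta+O\Big(\frac{\ln^{3/2}T}{T}\Big).$$

For bounded $T$, the corresponding bound in the main theorem holds by taking $C_0$ large.

*Proof. Construction.* Put $K:=\lceil2^{14}\ln T\rceil$. Choose an integer $J\ge1$ and a real $a\in[256,1024]$ such that
$$T=\Big(\frac{J+1}2-\frac1{128}\Big)L,\qquad\text{where } L:=K2^Ja.$$
This is possible for large $T$, because the ranges obtained from consecutive values of $J$ overlap. We have $J=O(\ln T)$.

For $0\le j\le J$, group $j$ contains $k_j:=K2^{J-j}$ witnesses of strength $a_j:=2^ja$. Each observes "strong" or "neutral" with probability $1/2$ in state $1$. In state $0$ these probabilities are $e^{-a_j}/2$ and $1/2$, and the remaining mass is exonerating. Thus, in state $1$, its score is uniform on $\{0,a_j\}$. The parameters satisfy
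$$k_ja_j=L,\qquad n\le\frac L{128},\qquad\sum_jk_ja_j^2\le\frac{2L^2}K,\qquad\mathbb E S=T+\frac L{128}.$$

Consider any sum of independent variables, one per witness, with values in the respective intervals $[0,a_j]$. By Hoeffding's inequality [Hoe], it deviates from its mean by $L/128$ or more in a given direction with probability at most $e^{-K/2^{14}}\le1/T$. In particular, full revelation has power at least $1-1/T$.

*Product experiments.* Let $R_i$ be the message scores of a product experiment $\Pi$. For a witness in group $j$, properties (1.1) and (1.2) give, for $x\ge0$,
$$R_i\le a_j,\qquad\mathbb P(R_i-S_i\ge x)\le e^{-x},\qquad\mathbb P(R_i\le-x)\le e^{-x}.\tag{3.1}$$
Call the witness *faithful* if $\mathbb P(R_i\ge3a_j/4)\ge1/4$. Pointwise,
$$(R_i)_+\le S_i+(R_i-S_i)_+-\frac{a_j}4\,\mathbf 1_{\{S_i=a_j,\ R_i<3a_j/4\}} .$$
Hence $\mathbb E(R_i)_+\le a_j/2+1$, and this bound improves by $a_j/16$ for a witness that is not faithful.

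Suppose that at least half the witnesses in some group are not faithful. Then
$$\sum_i\mathbb E(R_i)_+\le\mathbb E S+n-L/32\le T-L/64.$$
Hoeffding's inequality gives $t\alpha_\Pi\le\beta_\Pi\le1/T$.

Suppose instead that at least half of every group is faithful. By (3.1), each witness in group $j$ satisfies
$$\mathbb P(-a_j\le R_i\le a_j/2)\ge\tfrac12-e^{-a_j/2}-e^{-a_j}\ge\tfrac13.$$
For a faithful witness, the difference $\Delta$ of two independent copies of $R_i$ therefore lies in $[a_j/4,2a_j]$ with probability at least $1/12$. Since $1-\cos x\ge x^2/3$ for $|x|\le2$,
$$1-|\mathbb E e^{\mathrm iuR_i}|^2=\mathbb E[1-\cos(u\Delta)]\ge u^2a_j^2/576\qquad(|u|\le1/a_j).$$
The characteristic function $\chi$ of $S_\Pi$ thus satisfies, for every $j$,
$$|\chi(u)|\le\exp(-k_ja_j^2u^2/2304)\qquad(|u|\le1/a_j).$$

Taking $j=J$ shows that the integral of $|\chi|$ over $|u|\le1/a_J$ is $O(\sqrt K/L)$. For $1/a_{j+1}<|u|\le1/a_j$ we have $|\chi(u)|\le e^{-K/9216}\le1/T$.

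Esseen's inequality [Ess] states that a real random variable with characteristic function $\chi$ lies in any interval of length $a$ with probability at most an absolute constant times $a\int_{-1/a}^{1/a}|\chi|$. Hence
$$\sup_x\mathbb P(x\le S_\Pi\le x+1)=O\Big(\frac{\sqrt K}L+\frac1T\Big)=O\Big(\frac{\ln^{3/2}T}T\Big).$$
Summing over consecutive unit windows, with weights $1,e^{-1},e^{-2},\dots$, gives the same bound for $t\alpha_\Pi=\mathbb E[e^{T-S_\Pi}\mathbf 1_{\{S_\Pi\ge T\}}]$.

*Completing the proof.* By Lemma 1.2, $V_{\rm joint}=\mu\beta/\theta\ge(1-\mu)\beta/t$. Therefore $V_\Pi/V_{\rm joint}\le\theta+t\alpha_\Pi/\beta$, and $\beta\ge1/2$. ∎

### 3.3 The role of the binary state

With more states, let the receiver have a state-dependent payoff from acting, and let her act when its posterior mean is nonnegative. The correlated-prior example of [JWX, Proposition 4.5] can be read as a three-state instance with two different witnesses and no guarantee. The failure persists for any number of identical witnesses, even as their observations come to reveal the state.

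**Proposition 3.3 (Three states).** For every $\delta\in(0,1/4)$, there are a three-state prior, receiver payoffs and a binary observation structure such that $n$ conditionally i.i.d. witnesses have $V_{\rm prod}\le3\delta$ for every $n$, while $\liminf_{n\to\infty}V_{\rm joint}\ge1-\delta$.

*Proof.* Let states $1,2,3$ have prior probabilities $1-2\delta,\delta,\delta$. Choose the payoffs so that prior probability times payoff equals $-1$, $-2/\delta$ and $2$, respectively. Each witness observes a bit whose mean in the three states is $1/4$, $1/2$ and $3/4$.

*Joint value.* Recommend action when the average bit lies outside $[3/8,5/8]$. As $n\to\infty$, the probability of this event tends to $1-\delta$. The receiver's expected payoff on it tends to $-1+2>0$, so she obeys for large $n$.

*Product experiments.* The likelihood of a single witness's message is affine in the mean of its bit. Its value in state $2$ is therefore the average of its values in states $1$ and $3$. By the AM–GM inequality, the likelihoods $\ell_1,\ell_2,\ell_3$ of the whole message profile satisfy $\ell_2\ge\sqrt{\ell_1\ell_3}$.

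Action requires $2\ell_3\ge\ell_1+2\ell_2/\delta$, which forces $\ell_1\le\delta^2\ell_3$. The receiver thus acts with probability at most $\delta^2$ in state $1$, and $V_{\rm prod}\le\delta^2+2\delta\le3\delta$. ∎

## 4 Concluding remarks

For a binary state, decentralizing the evidence costs at most a square, whatever the witnesses observe and however many there are. For three states no such guarantee exists. We close with two questions.

**The remaining factor.** The bounds on $\rho(\mu,\theta,\beta_0)$ agree up to constants when $\beta_0\le\theta+1/(T+3)$, and also when $\theta\ge\ln^{3/2}(T+3)/(T+3)$. Elsewhere they may differ by a factor of order $(\ln\ln t)^{3/2}$. We have not determined the exact order in that range.

**Unknown priors.** Our experiments depend on $\mu$ and $\theta$ through $t$. In the additive model, [JWX] give one experiment that is almost quadratic for all cutoffs. An analogue here would have to fill many windows at once, and we do not know the best exponent it could achieve.

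## References

[AGZ] I. Arieli, R. Gradwohl, and Y. Zeng. Work on decentralized persuasion, as cited and summarized in [JWX, Section 1.4].

[BILW] M. Babaioff, N. Immorlica, B. Lucier, and S. M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. *FOCS*, 2014.

[Bla] D. Blackwell. Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 1953.

[DX] S. Dughmi and H. Xu. Algorithmic Bayesian persuasion. *STOC*, 2016.

[Ess] C.-G. Esseen. On the Kolmogorov–Rogozin inequality for the concentration function. *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 5, 1966.

[Fel] J. Fellman. The effect of transformations on Lorenz curves. *Econometrica* 44, 1976.

[HJ] J. Hoffmann-Jørgensen. Sums of independent Banach space valued random variables. *Studia Mathematica* 52, 1974.

[Hoe] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 1963.

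[JWX] S. Jia, K. Wang, and R. Xu. Persuasion by parts. arXiv:2611.02845, 2026.

[KG] E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review* 101, 2011.

[LY] X. Li and A. C.-C. Yao. On revenue maximization for selling multiple independently distributed items. *PNAS* 110, 2013.

[Tsi] J. N. Tsitsiklis. Decentralized detection. *Advances in Statistical Signal Processing* 2, 1993.
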